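\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb,enumerate,theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\medskip\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\loc}{\mathrm{loc}}
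\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Geo}{Geo}

\title{Globalization of the curvature-dimension condition for negative $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that, for all $K\in\R$ and $N<0$, the curvature-dimension condition $\CD(K,N)$, the reduced condition $\CD^*(K,N)$ and its local version are equivalent on essentially non-branching geodesic spaces with locally finite measures. This extends Ohta's equivalence theorem from weighted manifolds to metric measure spaces, and the globalization theorem of Cavalletti--Milman to negative $N$. We assume neither local compactness nor the existence of absolutely continuous Wasserstein geodesics. We also show, with no non-branching hypothesis, that the entropic condition $\CD^e(K,N)$ with $N<0$ is equivalent to $\CD(K,\infty)$.
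\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{curvature-dimension condition} $\CD(K,N)$ of Sturm \cite{StI}, \cite{StII} and Lott--Villani \cite{LV} expresses a lower Ricci curvature bound on a metric measure space $(X,d,\fm)$ by an inequality for an entropy along optimal transports. Its coefficients distinguish the direction of motion, in which curvature has no effect, from the other $N-1$ directions. This makes the condition sharp, but hard to verify from local information. The \emph{reduced condition} $\CD^*(K,N)$ of Bacher and Sturm \cite{BS} treats all directions alike. For $N\in(1,\infty)$, Cavalletti and Milman \cite{CMi} proved that these two conditions and their local versions coincide on essentially non-branching length spaces of finite measure. Li \cite{Li} extended their theorem to locally finite measures.

Ohta \cite{Oh1} introduced both conditions for $N<0$. He showed that $\CD(K,N)$ always implies $\CD^*(K,N)$, and that on a weighted Riemannian manifold each is equivalent to the local condition $\Ric_N\ge K$ (\cite[Theorem~4.10]{Oh1}; see \cite{Oh2} for Finsler manifolds and $N=0$). The non-smooth theory was developed further in \cite{MRS}, \cite{MR} and \cite{DMR}. The work closest to ours is that of Magnabosco and Rigoni \cite{MR}. They obtained a local-to-global theorem for the \emph{reduced} condition (in the form $\CD^*(K-,N)$) on locally compact, essentially non-branching spaces, and remarked that an analogue of \cite{CMi} seems out of reach for $N<0$. Indeed, \cite{CMi} depends on the measure contraction property and on properness. The former has no counterpart for $N<0$ (\cite[Remark~4.9]{Oh1}), and the latter fails already for a Gaussian measure on an infinite-dimensional Hilbert space.

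In this article we prove that analogue. For every $K\in\R$ and $N<0$,
\[ \CD(K,N)\quad\Longleftrightarrow\quad\CD^*(K,N)\quad\Longleftrightarrow\quad\CD^*_{\loc}(K',N)\ \text{for all}\ K'<K \]
on any essentially non-branching geodesic space with a locally finite measure of full support (Theorem~\ref{th:main}). The measures of \cite{MR} need not be locally finite. We show that $\CD^*(K,N)$, as defined there, implies $\CD(K,N)$ in that setting as well (Corollary~\ref{cr:sigma}). The remaining condition in \cite{Oh1}, the \emph{entropic} one modelled on \cite{EKS}, behaves differently:
\[ \CD^e(K,N)\quad\Longleftrightarrow\quad\CD(K,\infty)\qquad\text{for every}\ N<0, \]
whether or not geodesics branch (Theorem~\ref{th:CDe}). This solves problem (c) in the introduction of \cite{Oh1}. It also shows that $\CD^e(K,N)$ and $\CD(K,N)$ are not equivalent for $N<0$, a point raised in \cite[\S 7.1]{Mi} and anticipated in \cite[Remark~4.16]{Oh1}.

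Section~\ref{sc:pre} turns the local condition into an inequality along individual geodesics. In Section~\ref{sc:imp} we improve the coefficients of that inequality (Theorem~\ref{th:path}). The strategy there comes from \cite{Ca} and \cite{CMi}: one slices the transport by the level sets of an intermediate Kantorovich potential. The functions $b$ and $\Phi$, the comparison \eqref{eq:Ric} and the shape of the formula in Proposition~\ref{pr:dis} all come from \cite{CMi}. What is new is that we derive the formula by a change of the time variable at each fixed point of $X$, and conclude by the elementary inequality \eqref{eq:L}. Thus we need no needle decomposition of $X$, no measure contraction property and no regularity bootstrap. In Section~\ref{sc:CD} we construct absolutely continuous geodesics by a penalized partial transport problem (Proposition~\ref{pr:good}) and prove the two equivalences.

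We do not settle the following questions.
\begin{enumerate}[(a)]
\item Does $\CD^*(K,N)$ imply $\CD(K,N)$ on branching spaces? (For $N>1$, the local-to-global property fails on such spaces by \cite{Ra}.)
\item Does Proposition~\ref{pr:good} hold for measures which are not locally finite?
\item Does the local-to-global property hold at the endpoint $N=0$ of \cite{Oh2}?
\end{enumerate}

\section{Reduced curvature-dimension condition along geodesics}\label{sc:pre}

Throughout, $(X,d)$ is a complete, separable metric space, $\fm$ is a $\sigma$-finite Borel measure of full support, $K\in\R$ and $N<0$. We put
\[ p:=-\frac1N,\qquad q:=\frac1{1-N}=\frac p{1+p},\qquad
 D_{K,N}:=\begin{cases}\pi\sqrt{(N-1)/K}&\text{if}\ K<0,\\ \infty&\text{if}\ K\ge0.\end{cases} \]

\subsection{Curvature-dimension conditions}

Let $\fs_\kappa$ solve $u''+\kappa u=0$ with $u(0)=0$, $u'(0)=1$, and let $\fc_\kappa:=\fs_\kappa'$. For $t\in(0,1)$ and $\theta\ge0$, set
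\[ \sigma^{(t)}_\kappa(\theta):=\frac{\fs_\kappa(t\theta)}{\fs_\kappa(\theta)},\qquad
 \tau^{(t)}_{K,N}(\theta):=t^{-p}\,\sigma^{(t)}_{K/(N-1)}(\theta)^{1+p}, \]
where $\sigma^{(t)}_\kappa(0):=t$, and $\sigma^{(t)}_\kappa(\theta):=\infty$ if $\kappa\theta^2\ge\pi^2$. Thus $\tau^{(t)}_{K,N}(\theta)$ is finite exactly when $\theta<D_{K,N}$.

Let $(\cP^2(X),W_2)$ be the Wasserstein space and $\cP^2_{\ac}(X)$ its subset of measures $\mu\ll\fm$. Write $\cP_b(U)$ for the set of probability measures with bounded density and compact support contained in $U$. For a finite measure $\nu=\rho\fm$, put $S_N(\nu):=\int\rho^{1+p}\,d\fm$. If $\nu\not\ll\fm$, put $S_N(\nu):=\infty$.

\begin{definition}[{\cite[Definitions~4.4, 4.5]{Oh1}}]
The condition $\CD(K,N)$ means that, for all $\mu_i=\rho_i\fm\in\cP^2_{\ac}(X)$ ($i=0,1$), there are a minimal geodesic $(\mu_t)_{t\in[0,1]}$ joining them and an optimal coupling $\pi$ with
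\begin{equation}\label{eq:CD}
S_{N'}(\mu_t)\le\int\Big\{\tau^{(1-t)}_{K,N'}\big(d(x,y)\big)\rho_0(x)^{-1/N'}+\tau^{(t)}_{K,N'}\big(d(x,y)\big)\rho_1(y)^{-1/N'}\Big\}\,\pi(dxdy)
\end{equation}
for all $t\in(0,1)$ and $N'\in[N,0)$. Replacing $\tau_{K,N'}$ by $\sigma_{K/N'}$ defines $\CD^*(K,N)$.
\end{definition}

\begin{definition}[Local condition]\label{df:loc}
The condition $\CD^*_{\loc}(K,N)$ means that every point has an open neighborhood $U$ such that the requirement of $\CD^*(K,N)$ is met for $\mu_0,\mu_1\in\cP_b(U)$ and the single exponent $N'=N$. The geodesic may leave $U$.
\end{definition}

We always take $U$ bounded with $(K/N)\diam(U)^2<\pi^2$. Then the geodesic in Definition~\ref{df:loc} consists of absolutely continuous measures.

For an open interval $I$, let $\cC_\kappa(I)$ be the set of continuous functions $w:I\to[0,\infty)$ with $w''+\kappa w\ge0$ in the sense of distributions. Consider also the inequality
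\begin{equation}\label{eq:three}
w\big((1-\lambda)r+\lambda s\big)\le\sigma^{(1-\lambda)}_\kappa(s-r)w(r)+\sigma^{(\lambda)}_\kappa(s-r)w(s)
\end{equation}
for $r<s$ with $\kappa(s-r)^2<\pi^2$ and $\lambda\in(0,1)$. On an interval carrying a positive solution $u$ of $u''+\kappa u=0$, both inequalities say that $w/u$ is a convex function of $\int u^{-2}$. Hence every $w\in\cC_\kappa(I)$ satisfies \eqref{eq:three}. Conversely, a nonnegative function on a dense subset of $I$ which satisfies \eqref{eq:three} for all sufficiently close triples extends to an element of $\cC_\kappa(I)$.

\subsection{Densities on essentially non-branching spaces}

Let $\Geo(X)$ be the space of minimal geodesics $\gamma:[0,1]\to X$. We write $e_t(\gamma)=\gamma_t$ and $\ell=\ell(\gamma):=d(\gamma_0,\gamma_1)$. An \emph{optimal plan} is a probability measure $\eta$ on $\Geo(X)$ such that $(e_0,e_1)_\sharp\eta$ is an optimal coupling of measures in $\cP^2(X)$. Every minimal geodesic in $\cP^2(X)$ has the form $\mu_t=(e_t)_\sharp\eta$ for an optimal plan $\eta$ (\cite{Lis}). We call $\eta$ \emph{regular} if $\mu_t=\rho_t\fm\ll\fm$ for all $t\in[0,1]$.

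Two standard facts will be used freely. First, $\eta_B:=\eta|_B/\eta(B)$ is optimal if $\eta$ is. Second, a probability measure on curves with end marginals $\mu_0,\mu_1$ is an optimal plan if its mean energy $\iint|\dot\gamma|^2\,dt\,d\eta$ is at most $W_2(\mu_0,\mu_1)^2$.

Following \cite{RS}, we call $(X,d,\fm)$ \emph{essentially non-branching} if every optimal plan between elements of $\cP^2_{\ac}(X)$ is concentrated on a Borel set in which no two distinct geodesics agree on an interval $[0,t]$, $t>0$. The next lemma is the mixing argument of \cite{RS}; see also \cite[Proposition~3.1]{MR}.

\begin{lemma}\label{lm:enb}
Let $(X,d,\fm)$ be essentially non-branching and $\eta$ an optimal plan between elements of $\cP^2_{\ac}(X)$.
\begin{enumerate}[{\rm (i)}]
\item For each $t\in(0,1)$ there is a Borel map $\Gamma_t$ with $\Gamma_t(\gamma_t)=\gamma$ for $\eta$-a.e.\ $\gamma$.
\item If $0\le r<s\le1$ and $(r,s)\ne(0,1)$, then the reparametrized restriction of $\eta$ to $[r,s]$ is the only optimal plan from $\mu_r$ to $\mu_s$.
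\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conditionally on $\gamma_t$, choose $\gamma|_{[0,t]}$ and $\gamma|_{[t,1]}$ independently and concatenate them. This preserves the end marginals and the mean energy, so it gives an optimal plan. As this plan does not branch, the conditional law of $\gamma|_{[t,1]}$ is almost surely a Dirac measure. Reversing time gives the same for $\gamma|_{[0,t]}$.

(ii) Insert any optimal plan from $\mu_r$ to $\mu_s$ into $\eta$ on $[r,s]$. The result $\eta'$ is optimal. Take $t\in\{r,s\}\cap(0,1)$ and apply (i) to $(\eta+\eta')/2$. This gives $\eta=(\Gamma_t)_\sharp\mu_t=\eta'$.
\end{proof}

Suppose that $\eta$ is regular and $\eta(B)>0$. The densities $\rho^B_t$ of $\eta_B$ satisfy $\rho^B_t\le\rho_t/\eta(B)$ for all $t$, and (i) gives
\begin{equation}\label{eq:res}
\rho^B_t(\gamma_t)=\rho_t(\gamma_t)/\eta(B)\qquad\text{for}\ \eta_B\text{-a.e.}\ \gamma,\ \text{if}\ t\in(0,1).
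\end{equation}
As in \cite{BS} and \cite{EKS}, this allows us to remove the integrals.

\begin{lemma}\label{lm:red}
Let $(X,d,\fm)$ be essentially non-branching and satisfy $\CD^*_{\loc}(K,N)$. For every regular optimal plan $\eta$, there is a Borel function $\bar\rho(\gamma,t)\ge0$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For each $t\in(0,1)$, $\bar\rho(\gamma,t)=\rho_t(\gamma_t)$ for $\eta$-a.e.\ $\gamma$.
\item For $\eta$-a.e.\ $\gamma$, we have $\bar\rho(\gamma,\cdot)^p\in\cC_{K\ell^2/N}((0,1))$ and $\limsup_{t\to i}\bar\rho(\gamma,t)\le\rho_i(\gamma_i)$ for $i=0,1$.
\end{enumerate}
In particular, for each $t\in(0,1)$ and $\eta$-a.e.\ $\gamma$,
\begin{equation}\label{eq:red}
\rho_t(\gamma_t)^p\le\sigma^{(1-t)}_{K/N}(\ell)\rho_0(\gamma_0)^p+\sigma^{(t)}_{K/N}(\ell)\rho_1(\gamma_1)^p.
\end{equation}
\end{lemma}

\begin{proof}
Fix $U$ as in Definition~\ref{df:loc} and times $0\le r<t<s\le1$ with $(r,s)\ne(0,1)$. Write $t=(1-\lambda)r+\lambda s$. We claim that
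\begin{equation}\label{eq:red'}
\rho_t(\gamma_t)^p\le\sigma^{(1-\lambda)}_{K/N}\big((s-r)\ell\big)\rho_r(\gamma_r)^p+\sigma^{(\lambda)}_{K/N}\big((s-r)\ell\big)\rho_s(\gamma_s)^p
\end{equation}
for $\eta$-a.e.\ $\gamma$ with $\gamma_r,\gamma_s\in U$. Otherwise there is a compact set $B$ of such geodesics, with $\eta(B)>0$, on which $\rho_r(\gamma_r)$ and $\rho_s(\gamma_s)$ are bounded and \eqref{eq:red'} fails by a fixed margin. Take $B$ of small diameter. Then the failure persists when the two coefficients are replaced by their suprema over the distances between $e_r(B)$ and $e_s(B)$. The marginals of $\eta_B$ at times $r,s$ belong to $\cP_b(U)$. By Lemma~\ref{lm:enb}(ii), the geodesic between them in Definition~\ref{df:loc} is the one induced by $\eta_B$. The local condition and \eqref{eq:res} now give a contradiction.

Cover $X$ by countably many sets $U$. For $\eta$-a.e.\ $\gamma$, the inequality \eqref{eq:red'} holds for all sufficiently close rational triples in $[0,1]$. Hence $t\mapsto\rho_t(\gamma_t)^p$ extends from the rationals in $(0,1)$ to an element $\bar\rho(\gamma,\cdot)^p$ of $\cC_{K\ell^2/N}((0,1))$. Repeating the argument with one more time $t$ added to the rationals proves (i). Taking $r=0$ and $t\downarrow0$ in \eqref{eq:red'} gives the bound at $0$, and the bound at $1$ is symmetric. Finally, \eqref{eq:red} follows from \eqref{eq:three} as $r\downarrow0$ and $s\uparrow1$.
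\end{proof}

\section{From reduced to original coefficients}\label{sc:imp}

This section is devoted to the following improvement of \eqref{eq:red}. No finiteness of $\fm$ beyond $\sigma$-finiteness is needed.

\begin{theorem}\label{th:path}
Let $(X,d,\fm)$ be essentially non-branching and satisfy $\CD^*_{\loc}(K,N)$, and let $\eta$ be a regular optimal plan. Then, for each $s\in(0,1)$ and $N'\in[N,0)$,
\begin{equation}\label{eq:path}
\rho_s(\gamma_s)^{-1/N'}\le\tau^{(1-s)}_{K,N'}(\ell)\rho_0(\gamma_0)^{-1/N'}+\tau^{(s)}_{K,N'}(\ell)\rho_1(\gamma_1)^{-1/N'}
\end{equation}
for $\eta$-a.e.\ $\gamma$.
\end{theorem}

\subsection{The Hopf--Lax function and its time derivatives}\label{ssc:HL}

Let $\eta$ be any optimal plan with compact support $G$. Kantorovich duality (\cite[Theorem~5.10]{Vi}) gives continuous functions $f_i$ on $e_i(G)$, $i=0,1$, such that $f_1(y)-f_0(x)\le d(x,y)^2/2$, with equality at $(\gamma_0,\gamma_1)$ for all $\gamma\in G$. Define
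\[ \varphi(x,t):=\min_{y\in e_0(G)}\Big\{f_0(y)+\frac{d(x,y)^2}{2t}\Big\}\qquad(x\in X,\ t>0), \]
and $\varphi(\cdot,0):=f_0$ on $e_0(G)$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:HL}
\varphi(y,t)-\varphi(x,r)\le\frac{d(x,y)^2}{2(t-r)}\qquad(0\le r<t).
\end{equation}
For $\gamma\in G$ we have $\varphi(\gamma_1,1)=f_1(\gamma_1)$. Applying \eqref{eq:HL} on $[0,t]$ and on $[t,1]$ therefore yields
\[ \varphi(\gamma_t,t)=A_t(\gamma):=f_0(\gamma_0)+\frac{t\ell^2}2, \]
as well as, for $t,t'\in(0,1)$,
\begin{equation}\label{eq:sq}
A_1(\gamma)-\frac{(1-t)^2\ell^2}{2(1-t')}\le\varphi(\gamma_t,t')\le A_0(\gamma)+\frac{t^2\ell^2}{2t'}.
\end{equation}
Both inequalities are equalities at $t'=t$.

For fixed $x$, $\varphi(x,t)$ is a concave function of $1/t$. Hence its right derivative $g(x,t)$ in $t$ exists, is jointly Borel, and is right-continuous and locally of bounded variation in $t$. By \eqref{eq:sq}, $\varphi(\gamma_t,\cdot)$ is differentiable at $t$, and
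\begin{equation}\label{eq:g}
g(\gamma_t,t)=-\frac{\ell^2}2\qquad(\gamma\in G,\ t\in(0,1)).
\end{equation}

\emph{For the rest of this section, we assume the hypotheses of Theorem~\ref{th:path}, and also that $\eta$ has compact support $G$ with $\ell>0$ on $G$.}

\begin{lemma}\label{lm:b}
There is a Borel function $b$ on $G\times(0,1)$ such that $\partial_tg(\gamma_t,t)$ exists and equals $\ell^2b(\gamma,t)$ for $\eta\otimes dt$-a.e.\ $(\gamma,t)$. For $\eta$-a.e.\ $\gamma$, the function $b=b(\gamma,\cdot)$ is right-continuous, satisfies $-1/(1-t)\le b(t)\le1/t$, and
\begin{equation}\label{eq:Ric}
b(t)\beta^2-b(r)\alpha^2\le\frac{(\beta-\alpha)^2}{t-r}\qquad(0<r<t<1,\ \alpha,\beta\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The set of $(x,t)$ at which $g(x,\cdot)$ is differentiable is Borel, since by right-continuity rational increments suffice to test this. Its complement is $\fm\otimes dt$-null. As $\eta$ is regular, $b(\gamma,t):=\ell^{-2}\partial_tg(\gamma_t,t)$ is defined $\eta\otimes dt$-a.e. Where it is defined,
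\[ \varphi(\gamma_t,t+\ve)=A_t(\gamma)-\frac{\ell^2}2\ve+\frac{\ell^2}2b(\gamma,t)\ve^2+o(\ve^2). \]
Comparison with \eqref{eq:sq} gives the bounds on $b$. If $b$ is defined at $r<t$, insert this expansion in
\[ \varphi(\gamma_t,t+\ve\beta)-\varphi(\gamma_r,r+\ve\alpha)\le\frac{(t-r)^2\ell^2}{2\{t-r+\ve(\beta-\alpha)\}}, \]
which is a case of \eqref{eq:HL}. The terms of order $0$ and $1$ in $\ve$ cancel, and those of order $2$ give \eqref{eq:Ric}. Taking $\alpha=\beta$ shows that $b(\gamma,\cdot)$ is non-increasing on a set of full measure. Replace it by its right-continuous version $\lim_{h\downarrow0}h^{-1}\int_t^{t+h}b$. The inequalities then hold at all times.
\end{proof}

Fix $s\in(0,1)$ and put
\[ L(\gamma,t):=\frac1{1-(t-s)b(\gamma,t)},\qquad\Theta(\gamma,t):=\bar\rho(\gamma,t)L(\gamma,t). \]
The denominator is at least $\min\{s/t,(1-s)/(1-t)\}$. Thus, for $\eta$-a.e.\ $\gamma$, the function $L$ is positive, $L(\gamma,s)=1$, and $L$, $\Theta$ are right-continuous and locally bounded in $t$.

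\begin{lemma}\label{lm:L}
For $\eta$-a.e.\ $\gamma$ and all $0<t_0<s<t_1<1$, writing $s=(1-\lambda)t_0+\lambda t_1$, we have
\begin{equation}\label{eq:L}
(1-\lambda)L(\gamma,t_0)+\lambda L(\gamma,t_1)\le1.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=t_1-t_0$, $L_i=L(\gamma,t_i)$ and $B_i=b(\gamma,t_i)L_i$. Then $L_0=1-\lambda TB_0$ and $L_1=1+(1-\lambda)TB_1$. With $(\alpha,\beta)=(L_0,L_1)$, the inequality \eqref{eq:Ric} becomes
\[ B_1-B_0+T\{(1-\lambda)B_1^2+\lambda B_0^2\}\le T\{(1-\lambda)B_1+\lambda B_0\}^2. \]
Hence $B_1\le B_0$ by the convexity of the square. The left side of \eqref{eq:L} equals $1+\lambda(1-\lambda)T(B_1-B_0)$.
\end{proof}

\subsection{Level sets and a change of variables}

We slice $G$ into the level sets $G_a:=\{\gamma\in G\,|\,A_s(\gamma)=a\}$.

\begin{lemma}\label{lm:level}
Let $\gamma,\gamma'\in G_a$ have lengths $\ell,\ell'$, and let $t,t'\in(0,1)$. Then
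\begin{equation}\label{eq:Lip}
|(t-s)\ell-(t'-s)\ell'|\le d(\gamma_t,\gamma'_{t'}).
\end{equation}
Moreover, $\gamma_t=\gamma'_{t'}$ implies $t=t'$.
\end{lemma}

\begin{proof}
For $r\le s\le r'$, \eqref{eq:HL} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
d(\gamma_r,\gamma'_{r'})^2\ge(r'-r)\{(s-r)\ell^2+(r'-s)\ell'^2\}\ge\{(s-r)\ell+(r'-s)\ell'\}^2.
\end{equation}
If $r<s<r'$, the last inequality is strict unless $\ell=\ell'$. This proves \eqref{eq:Lip} when $s$ lies between $t$ and $t'$. If $t,t'\ge s$, then
\[ d(\gamma_t,\gamma'_{t'})\ge d(\gamma_s,\gamma'_{t'})-(t-s)\ell\ge(t'-s)\ell'-(t-s)\ell, \]
and we may exchange $(\gamma,t)$ and $(\gamma',t')$. The case $t,t'\le s$ is symmetric.

Suppose that $\gamma_t=\gamma'_{t'}$, so that $(t-s)\ell=(t'-s)\ell'$. Then $t-s$ and $t'-s$ have the same sign, or both vanish. If they are positive, take $r\in(0,s)$. Then $d(\gamma_r,\gamma'_{t'})=(t-r)\ell=(s-r)\ell+(t'-s)\ell'$. Hence $\ell=\ell'$ by \eqref{eq:CS}, and so $t=t'$. The negative case is symmetric.
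\end{proof}

\begin{proposition}[Change of variables]\label{pr:dis}
The measure $(A_s)_\sharp\eta$ has a density $\omega$ with respect to the Lebesgue measure. Let $\eta=\int\eta_a\,\omega(a)\,da$ be the disintegration along $A_s$. For a.e.\ $a$ with $\omega(a)>0$, there is a Borel set of full $\eta_a\otimes dt$-measure on which $e(\gamma,t):=\gamma_t$ is injective, and $e_\sharp(\eta_a\otimes dt)\ll\fm$ has a density satisfying on that set
\begin{equation}\label{eq:dis}
\frac{d[e_\sharp(\eta_a\otimes dt)]}{d\fm}(\gamma_t)=\frac{\Theta(\gamma,t)}{\omega(a)\ell(\gamma)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Psi(\gamma,t):=(\gamma_t,t)$. The measure $\Psi_\sharp(\eta\otimes dt)$ has a Borel density $\varrho$ with respect to $\fm\otimes dt$, and $\varrho(\cdot,t)$ is a density of $\mu_t$ for a.e.\ $t$. Thus $\varrho\circ\Psi=\bar\rho>0$ almost everywhere. Similarly, the disintegration of $\eta\otimes dt$ along $\Psi$ gives, for a.e.\ $t$, a disintegration of $\eta$ along $e_t$. By Lemma~\ref{lm:enb}(i) it consists of Dirac measures.

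We can therefore choose a Borel set $\Omega\subset G\times(0,1)$ of full measure on which $\Psi$ is injective, $\varrho\circ\Psi=\bar\rho>0$, $L>0$ and $\partial_tg\circ\Psi=\ell^2b$. Injective Borel images are Borel, and
\begin{equation}\label{eq:Psi}
\Psi_\sharp\big(\bar\rho^{-1}\,(\eta\otimes dt)|_\Omega\big)=(\fm\otimes dt)|_{\Psi(\Omega)}.
\end{equation}

Define $\Phi(x,t):=\varphi(x,t)+(t-s)g(x,t)$. For $(\gamma,t)\in\Omega$, the function $\Phi(\gamma_t,\cdot)$ is differentiable at $t$, and \eqref{eq:g} gives
\[ \Phi(\gamma_t,t)=A_s(\gamma),\qquad\partial_t\Phi(\gamma_t,t)=-\ell^2+(t-s)\ell^2b=-\frac{\ell^2}{L(\gamma,t)}. \]
By Lemma~\ref{lm:level}, for each $x$, $\Phi(x,\cdot)$ is injective on $\{t\,|\,(x,t)\in\Psi(\Omega)\}$.

Recall that a real function $F$ which is injective on a Borel set $E\subset\R$ and differentiable at each point of $E$ pushes $|F'|\,dt|_E$ forward to the Lebesgue measure on $F(E)$ (\cite[Theorem~263D]{Fr}). Apply this to $\Phi(x,\cdot)$ and integrate in $x$. Together with \eqref{eq:Psi}, it shows that the map $\Xi(\gamma,t):=(\gamma_t,A_s(\gamma))$, which is injective on $\Omega$, satisfies
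\[ \Xi_\sharp\big(\ell^2\Theta^{-1}\,(\eta\otimes dt)|_\Omega\big)=(\fm\otimes da)|_{\Xi(\Omega)}. \]
Hence $\Xi_\sharp(\eta\otimes dt)=H\,\fm\otimes da$ for a Borel function $H$ with $H\circ\Xi=\Theta/\ell^2$ on $\Omega$. The second marginal of this measure is $(A_s)_\sharp\eta$, which thus has the density $\omega(a)=\int H(x,a)\,\fm(dx)$. Its conditional measure given $a$ equals both $e_\sharp(\eta_a\otimes dt)$ and $H(\cdot,a)\fm/\omega(a)$. This proves the assertion with the set $\Omega\cap(G_a\times(0,1))$.
\end{proof}

\subsection{Convexity along level sets}

Within a level set, the geodesics can be reparametrized without losing optimality. We use this to transport a thin layer to a layer of different width, as Cavalletti and Mondino \cite{CMo} did for $N>1$.

\begin{proposition}\label{pr:needle}
For $\eta$-a.e.\ $\gamma$, we have $\Theta(\gamma,\cdot)^q\in\cC_{K\ell^2/(N-1)}((0,1))$.
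\end{proposition}

\begin{proof}
We use the arclength parameter $u=(t-s)\ell\in I_\gamma:=(-s\ell,(1-s)\ell)$, and write $\gamma[u]$ and $\Theta[u]$ for $\gamma_t$ and $\Theta(\gamma,t)$. Fix $a$ as in Proposition~\ref{pr:dis}, and rational numbers $u_0<u_1$ and $c_0,c_1,\ve>0$. Let $u_\lambda,c_\lambda$ ($\lambda\in[0,1]$) be the affine interpolations, and put
\[ B:=\{\gamma\in G_a\,|\,[u_i,u_i+\ve c_i]\subset I_\gamma\ \text{for}\ i=0,1\}. \]
Suppose that $\eta_a(B)>0$. Choose $\gamma$ with law $(\eta_a)_B$ and, independently, $z$ uniformly in $[0,\ve]$. Let $\zeta$ be the law of the geodesic $\lambda\mapsto\gamma[u_\lambda+zc_\lambda]$.

The plan $\zeta$ is optimal. Indeed, by \eqref{eq:Lip} there is a $1$-Lipschitz function on $X$ taking the value $u$ at $\gamma[u]$ for all $\gamma\in G_a$ and $u\in I_\gamma$. It sends the endpoint coupling of $\zeta$ to a monotone, hence optimal, coupling on $\R$ of the same cost.

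The plan $\zeta$ is also regular. Since $du=\ell\,dt$, Proposition~\ref{pr:dis} shows that its marginal at time $\lambda$ has the density
\[ \frac1{\ve\,\eta_a(B)\,\omega(a)\,\ell(\gamma)}\cdot\frac{\Theta[u_\lambda+zc_\lambda]}{c_\lambda} \]
at $\gamma[u_\lambda+zc_\lambda]$, for a.e.\ $(\gamma,z)$. The first factor does not depend on $\lambda$.

Apply \eqref{eq:red} to $\zeta$ at time $1/2$, and let $z\downarrow0$ outside a null set. By right-continuity,
\begin{equation}\label{eq:layer}
\bigg(\frac{2\Theta[u_{1/2}]}{c_0+c_1}\bigg)^p\le\sigma^{(1/2)}_{K/N}(u_1-u_0)\bigg\{\bigg(\frac{\Theta[u_0]}{c_0}\bigg)^p+\bigg(\frac{\Theta[u_1]}{c_1}\bigg)^p\bigg\}
\end{equation}
for $\eta_a$-a.e.\ $\gamma\in B$, provided that $(K/N)(u_1-u_0)^2<\pi^2$. These are countably many Borel conditions on $\gamma$. Hence $\eta$-a.e.\ $\gamma$ satisfies \eqref{eq:layer} for all such rational $u_0,u_1\in I_\gamma$ and all rational $c_0,c_1>0$. Approximation from the right extends this to real parameters.

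Put $k:=\Theta^q$. If $c_i>k[u_i]$, then $(\Theta[u_i]/c_i)^p\le c_i$, because $1/q=1+1/p$. Thus \eqref{eq:layer} gives
\[ 2^p\Theta[u_{1/2}]^p\le\sigma^{(1/2)}_{K/N}(u_1-u_0)(c_0+c_1)^{1+p}. \]
Let $c_i\downarrow k[u_i]$ and note that $2\sigma^{(1/2)}_\kappa(2\delta)=1/\fc_\kappa(\delta)$. For small $\delta>0$ we obtain
\[ k[u-\delta]+k[u+\delta]\ge2\fc_{K/N}(\delta)^{1/(1+p)}k[u]=\Big\{2-\frac K{N-1}\delta^2+O(\delta^4)\Big\}k[u]. \]
As $k$ is locally bounded, it follows that $k''+\frac K{N-1}k\ge0$ on $I_\gamma$ in the sense of distributions. So $k$ agrees almost everywhere with a continuous function, and then everywhere by right-continuity. Returning to the parameter $t$ proves the assertion.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:path}.}
First let $N'=N$. Where $\ell=0$, \eqref{eq:path} is \eqref{eq:red}, and where $\ell\ge D_{K,N}$ it is trivial. By inner regularity and \eqref{eq:res}, we may therefore assume that $\eta$ has compact support on which $0<\ell<D_{K,N}$.

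Take $t_0<s<t_1$ and $\lambda$ as in Lemma~\ref{lm:L}. Put $\lambda_0=1-\lambda$, $\lambda_1=\lambda$, $\bar\rho_i=\bar\rho(\gamma,t_i)$, $L_i=L(\gamma,t_i)$ and $\sigma_i=\sigma^{(\lambda_i)}_{K/(N-1)}((t_1-t_0)\ell)$. Since $\Theta(\gamma,s)=\bar\rho(\gamma,s)$, Proposition~\ref{pr:needle} and H\"older's inequality yield
\[ \bar\rho(\gamma,s)^q\le\sum_{i=0}^1\sigma_i\bar\rho_i^{\,q}L_i^q
 \le\bigg(\sum_{i=0}^1\lambda_i^{-p}\sigma_i^{1+p}\bar\rho_i^{\,p}\bigg)^{1/(1+p)}\bigg(\sum_{i=0}^1\lambda_iL_i\bigg)^q. \]
The last factor is at most $1$ by \eqref{eq:L}. Therefore
\[ \bar\rho(\gamma,s)^p\le\sum_{i=0}^1\tau^{(\lambda_i)}_{K,N}\big((t_1-t_0)\ell\big)\bar\rho_i^{\,p}. \]
Letting $t_0\downarrow0$ and $t_1\uparrow1$ and using Lemma~\ref{lm:red}, we get \eqref{eq:path} for $N'=N$.

To pass to $N'>N$, consider
\[ \psi_t(\kappa):=\log\frac{\sigma^{(t)}_\kappa(\ell)}t=\sum_{j=1}^\infty\log\frac{\pi^2j^2-\kappa t^2\ell^2}{\pi^2j^2-\kappa\ell^2}\qquad(\kappa\ell^2<\pi^2). \]
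Each term is convex in $\kappa$ and vanishes at $0$. Hence $\beta_t(N):=\exp[(1-N)\psi_t(K/(N-1))]$ is non-decreasing in $N$ where it is defined. The inequality just proved reads
\[ \rho_s(\gamma_s)\le\Big\{(1-s)\big(\beta_{1-s}(N)\rho_0(\gamma_0)\big)^p+s\big(\beta_s(N)\rho_1(\gamma_1)\big)^p\Big\}^{1/p}. \]
Since $p$-means increase with $p=-1/N$, the right side is non-decreasing in $N$. This gives \eqref{eq:path} where $\ell<D_{K,N'}$, and elsewhere it is trivial.\hfill$\Box$

\section{Curvature-dimension condition}\label{sc:CD}

\subsection{Existence of regular plans}

To use Theorem~\ref{th:path} we must produce regular plans. Call a pair $(x,y)\in X\times X$ \emph{good} if, for some $r>0$, any $\mu_0\in\cP_b(B(x,r))$ and $\mu_1\in\cP_b(B(y,r))$ are joined by a regular optimal plan. The good pairs form an open symmetric set. Under $\CD^*_{\loc}(K,N)$ this set contains the diagonal.

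\begin{lemma}\label{lm:glue}
If $\mu_0,\mu_1\in\cP^2_{\ac}(X)$ have an optimal coupling $\pi$ concentrated on good pairs, then they are joined by a regular optimal plan.
\end{lemma}

\begin{proof}
By separability and inner regularity, $\pi=\sum_jw_j\pi_j$, where the $\pi_j$ are normalized restrictions of $\pi$ to countably many disjoint compact sets. We can arrange that each set lies in a product of balls as in the definition of a good pair, and that $\rho_0(x),\rho_1(y)$ are bounded on it. Join the marginals of $\pi_j$ by a regular optimal plan $\eta_j$. Then $\sum_jw_j\eta_j$ is regular and costs no more than $\pi$.
\end{proof}

The next proof selects an almost shortest pair that is not good. A similar selection is used to globalize Alexandrov's curvature bound in complete spaces (\cite{BGP}).

\begin{proposition}\label{pr:good}
Let $(X,d)$ be a length space and $\fm$ be locally finite. If $(X,d,\fm)$ is essentially non-branching and satisfies $\CD^*_{\loc}(K,N)$, then every pair at distance less than $D_{K,N}$ is good.
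\end{proposition}

\begin{proof}
Suppose not. Apply Ekeland's principle \cite{Ek} to the function $d$ on the closed set of pairs that are not good, with the metric $d(x,x')+d(y,y')$. We obtain such a pair $(x,y)$, with $0<l:=d(x,y)<D_{K,N}$, for which $(x',y')$ is good whenever
\begin{equation}\label{eq:Ek}
d(x',y')+\frac{d(x,x')+d(y,y')}2<l.
\end{equation}
We shall show that $(x,y)$ is good after all.

\medskip\noindent\emph{Step 1: Choice of constants.}
On $[0,l]$ we have $\tau^{(\lambda)}_{K,N}=O(\lambda)$ uniformly as $\lambda\downarrow0$. So we can fix $\alpha\in(0,1/3)$ such that $B(x,3\alpha l)$ and $B(y,3\alpha l)$ have finite measure and, with $\lambda:=\alpha/(1-\alpha)$,
\[ a_0:=\sup_{[0,l]}\tau^{(1-\lambda)}_{K,N}<\infty,\qquad a_1:=\sup_{[0,l]}\tau^{(\lambda)}_{K,N}<1. \]
Put $(t_0,t_1,t_2,t_3):=(0,\alpha,1-\alpha,1)$. For $\bx=(x_0,x_1,x_2,x_3)\in X^4$, set
\[ c(\bx):=\sum_{i=1}^3\frac{d(x_{i-1},x_i)^2}{t_i-t_{i-1}}\ge d(x_0,x_3)^2. \]
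Given $r>0$, let $\Lambda:=(l+3r)^2$, and let $Z$ be the closed set of those $\bx$ with $d(x,x_0)\le r$, $d(y,x_3)\le r$ and $c(\bx)\le\Lambda$. On $Z$,
\[ \sum_{i=1}^3(t_i-t_{i-1})\bigg(\frac{d(x_{i-1},x_i)}{t_i-t_{i-1}}-l\bigg)^2\le\Lambda-2l(l-2r)+l^2=10lr+9r^2. \]
Thus $d(x_{i-1},x_i)=(t_i-t_{i-1})l+o(1)$ uniformly on $Z$ as $r\downarrow0$. For $(x',y')=(x_i,x_j)$ with $i<j$, the left side of \eqref{eq:Ek} is then at most $(1+t_j-t_i)l/2+o(1)$. Fix $r$ so small that, for all $\bx\in Z$:
\begin{itemize}
\item $d(x,x_1)\le2\alpha l$ and $d(y,x_2)\le2\alpha l$;
\item $(x_i,x_j)$ satisfies \eqref{eq:Ek} for $i<j$ with $(i,j)\ne(0,3)$, even if $x_0$ and $x_3$ are replaced by arbitrary points within distance $r$ of $x$ and $y$, respectively.
\end{itemize}

\noindent\emph{Step 2: A penalized problem.}
Let $\mu_0\in\cP_b(B(x,r))$ and $\mu_1\in\cP_b(B(y,r))$. For a finite measure $P$ on $X^4$, denote its marginals by $P_0,\dots,P_3$. For $\ve>0$ we minimize
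\[ F_\ve(P):=\int(c-\Lambda)\,dP+\ve\{S_N(P_1)+S_N(P_2)\} \]
subject to $P_0\le\mu_0$ and $P_3\le\mu_1$. Restricting $P$ to $Z$ does not increase $F_\ve$. Along a minimizing sequence concentrated on $Z$, the $S_N(P_i)$ ($i=1,2$) are bounded, and these $P_i$ live on closed balls of finite measure. The sequence is therefore tight, by $P_i(E)\le S_N(P_i)^{1/(1+p)}\fm(E)^q$. Moreover $S_N$ is weakly lower semi-continuous on such balls. So there is a minimizer $P=P^\ve$ concentrated on $Z$.

Suppose that its mass $M$ is positive. By Step~1, every coupling of $P_0/M$ and $P_2/M$ is concentrated on good pairs at distance less than $l$. By Lemma~\ref{lm:glue}, they are joined by a regular optimal plan $\zeta$. Integrating \eqref{eq:path} and using homogeneity, we see that $\nu:=M(e_\lambda)_\sharp\zeta$ satisfies
\[ S_N(\nu)\le a_0S_N(P_0)+a_1S_N(P_2). \]
Glue $M(e_0,e_\lambda,e_1)_\sharp\zeta$ to the $(x_2,x_3)$-marginal of $P$. This gives a competitor with marginals $P_0,\nu,P_2,P_3$. The first two terms of $c$ contribute $MW_2(P_0/M,P_2/M)^2/(1-\alpha)$ to its cost, which is no more than they contribute for $P$. Minimality forces $S_N(P_1)\le S_N(\nu)$. Together with the symmetric argument, we get
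\[ S_N(P_1)\le a_0S_N(\mu_0)+a_1S_N(P_2),\qquad S_N(P_2)\le a_0S_N(\mu_1)+a_1S_N(P_1). \]
All terms are finite. Hence
\begin{equation}\label{eq:bd}
S_N(P^\ve_1)+S_N(P^\ve_2)\le\frac{a_0}{1-a_1}\{S_N(\mu_0)+S_N(\mu_1)\},
\end{equation}
which also holds if $M=0$.

\medskip\noindent\emph{Step 3: The limit.}
By \eqref{eq:bd}, $P^\ve$ converges weakly along some sequence $\ve\downarrow0$. The limit $P$ is concentrated on $Z$ and satisfies $P_0\le\mu_0$, $P_3\le\mu_1$ and $P_1,P_2\ll\fm$.

Put $W:=W_2(\mu_0,\mu_1)$. There are probability measures $Q$ with $Q_0=\mu_0$, $Q_3=\mu_1$, finite $S_N(Q_1),S_N(Q_2)$, and $\int c\,dQ$ arbitrarily close to $W^2$. To construct them, split an optimal coupling into finitely many pieces of small diameter. For each piece choose approximate intermediate points at times $t_1,t_2$, which exist in a length space, and distribute $x_1,x_2$ according to the normalized measure $\fm$ on small balls about these points. Comparing $P^\ve$ with $Q$ gives
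\[ \int(c-\Lambda)\,dP\le W^2-\Lambda. \]
Let $M$ now be the mass of $P$. Coupling $\mu_0-P_0$ with $\mu_1-P_3$ arbitrarily, we find
\[ W^2\le\int c\,dP+(1-M)(l+2r)^2\le W^2-(1-M)\{\Lambda-(l+2r)^2\}. \]
Therefore $M=1$ and $\int c\,dP=W^2$.

By Step~1, the $(x_{i-1},x_i)$-marginal of $P$ is concentrated on good pairs. It is an optimal coupling, since otherwise gluing would give a coupling of $\mu_0,\mu_1$ of cost less than $W^2$. By Lemma~\ref{lm:glue}, $P_{i-1}$ and $P_i$ are joined by a regular optimal plan. Concatenate these three plans over the intervals $[t_{i-1},t_i]$. The result has mean energy $W^2$, so it is a regular optimal plan from $\mu_0$ to $\mu_1$. Thus $(x,y)$ is good, a contradiction.
\end{proof}

\subsection{Equivalence of the original, reduced and local conditions}

\begin{theorem}\label{th:main}
Let $K\in\R$ and $N<0$. Let $(X,d,\fm)$ be an essentially non-branching, complete, separable metric measure space with $\fm$ locally finite and of full support. Then the following are equivalent$:$
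\begin{enumerate}[{\rm (I)}]
\item $(X,d,\fm)$ satisfies $\CD(K,N)$.
\item $(X,d,\fm)$ satisfies $\CD^*(K,N)$.
\item $(X,d,\fm)$ satisfies $\CD^*_{\loc}(K',N)$ for all $K'<K$, $(X,d)$ is a length space and, if $K<0$, any two elements of $\cP^2_{\ac}(X)$ are joined by a minimal geodesic.
\end{enumerate}
\end{theorem}

The last two requirements in (III) hold whenever $(X,d)$ is geodesic. The very last one is needed only because the definition of $\CD(K,N)$ asks for a geodesic even when \eqref{eq:CD} is trivial.

\begin{proof}
(I) $\Rightarrow$ (II): This follows from $\tau^{(t)}_{K,N'}\le\sigma^{(t)}_{K/N'}$ (\cite[Proposition~4.7]{Oh1}).

(II) $\Rightarrow$ (III): The local conditions hold because $\sigma^{(t)}_\kappa$ is non-decreasing in $\kappa$. The existence of geodesics between elements of $\cP^2_{\ac}(X)$ is part of (II). As $\fm$ has full support, any two open balls are then joined by a minimal geodesic of $X$. So the complete space $X$ has approximate midpoints and is a length space.

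(III) $\Rightarrow$ (I): Since $D_{K',N}\to D_{K,N}$ as $K'\uparrow K$, Proposition~\ref{pr:good} shows that all pairs at distance less than $D_{K,N}$ are good. Let $\mu_0,\mu_1\in\cP^2_{\ac}(X)$.

If some optimal coupling charges $\{d\ge D_{K,N}\}$, then $K<0$. With this coupling the right side of \eqref{eq:CD} is infinite for all $t$ and $N'$, so any minimal geodesic will do.

Otherwise Lemma~\ref{lm:glue} gives a regular optimal plan $\eta$ from $\mu_0$ to $\mu_1$. Apply Theorem~\ref{th:path} along a sequence $K'\uparrow K$ to obtain \eqref{eq:path} for $K$. Integration against $\eta$ gives \eqref{eq:CD} with $\pi=(e_0,e_1)_\sharp\eta$.
\end{proof}

In particular, the local condition (III) implies the Brunn--Minkowski inequality of \cite[Theorem~4.8]{Oh1} with the coefficients $\tau_{K,N}$. Local finiteness was used only to construct regular plans, so we also have the following.

\begin{corollary}[$\sigma$-finite measures]\label{cr:sigma}
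Let $(X,d,\fm)$ be essentially non-branching, with $\fm$ only $\sigma$-finite. Assume that any two elements of $\cP_b(X)$ are joined by a regular optimal plan. Then $\CD(K,N)$, $\CD^*(K,N)$ and the validity of $\CD^*_{\loc}(K',N)$ for all $K'<K$ are equivalent.
\end{corollary}

\begin{proof}
All pairs are good, so Lemma~\ref{lm:glue} always provides a regular optimal plan. We conclude by Theorem~\ref{th:path} as above.
\end{proof}

\begin{remark}
The assumption of Corollary~\ref{cr:sigma} follows from $\CD^*(K,N)$ if $K\ge0$. For every $K$, it follows from the version of $\CD^*(K,N)$ in \cite[Definition~2.4]{MR}, which requires geodesics of finite entropy. Thus essentially non-branching $\CD^*(K,N)$-spaces in the sense of \cite{MR} satisfy $\CD(K,N)$, including those whose measure is not locally finite.
\end{remark}

\subsection{Entropic curvature-dimension condition}

We now drop the non-branching hypothesis. As in \cite[\S 4.3]{Oh1}, we assume that
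\begin{equation}\label{eq:int}
\int_X\e^{-cd(o,x)^2}\,\fm(dx)<\infty\qquad\text{for all}\ c>0
\end{equation}
for some $o\in X$. Let $\Ent(\rho\fm):=\int\rho\log\rho\,d\fm$, with $\Ent(\mu):=\infty$ if $\mu\not\ll\fm$. Put $\cD:=\{\mu\in\cP^2(X)\,|\,\Ent(\mu)<\infty\}$, and write $W:=W_2(\mu_0,\mu_1)$.

The condition $\CD^e(K,N)$ means that all $\mu_0,\mu_1\in\cD$ with $(K/N)W^2<\pi^2$ are joined by a minimal geodesic along which
\begin{equation}\label{eq:CDe}
\e^{p\Ent(\mu_t)}\le\sigma^{(1-t)}_{K/N}(W)\e^{p\Ent(\mu_0)}+\sigma^{(t)}_{K/N}(W)\e^{p\Ent(\mu_1)}.
\end{equation}
Let $\cK$ be the set of pairs in $\cD\times\cD$ which are joined by a minimal geodesic along which
\begin{equation}\label{eq:K}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac K2t(1-t)W^2.
\end{equation}
The condition $\CD(K,\infty)$ means that $\cK=\cD\times\cD$.

\begin{theorem}\label{th:CDe}
Assume \eqref{eq:int}. For all $K\in\R$ and $N<0$, the conditions $\CD^e(K,N)$ and $\CD(K,\infty)$ are equivalent.
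\end{theorem}

The idea is to move only a fraction $\ve$ of the mass. The curvature term then has order $\ve$, while the term involving $N$ has order $\ve^2$.

We use three standard facts. The first follows by expressing $\Ent$ through the entropy relative to the normalization of $\e^{-cd(o,\cdot)^2}\fm$, for arbitrary $c>0$. The second is the superadditivity of $\rho\log\rho$. The third follows from the first by the Arzel\`a--Ascoli theorem in the weak topology and the lower semi-continuity of $W_2$.
\begin{enumerate}[(E1)]
\item We have $\Ent(\mu)\ge-C-\int d(o,\cdot)^2\,d\mu$. On a set of measures with bounded second moments, $\Ent$ is weakly lower semi-continuous and has tight sublevel sets.
\item For finite convex combinations, $\Ent(\sum w_j\nu_j)\ge\sum w_j\Ent(\nu_j)+\sum w_j\log w_j$. Equality holds if the $\nu_j$ are mutually singular.
\item Let $(\mu^k_t)$ be minimal geodesics whose endpoints converge in $W_2$ to $\mu_0,\mu_1\in\cD$. If $\limsup_k\Ent(\mu^k_t)$ is at most the right side of \eqref{eq:K} for each $t$, then $(\mu_0,\mu_1)\in\cK$.
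\end{enumerate}
In particular, $\cK$ is closed under $W_2$-convergence with $\limsup_k\Ent(\mu^k_i)\le\Ent(\mu_i)$ for $i=0,1$.

\begin{proof}
That $\CD(K,\infty)$ implies $\CD^e(K,N)$ is \cite[Lemma~2.9]{Oh1}. Assume $\CD^e(K,N)$.

\medskip\noindent\emph{Step 1: Adding mass at rest.}
Let $\mu_0,\mu_1,\nu\in\cD$, and let $Z$ be a Borel set with $\nu(Z)=1$ and $\mu_0(Z)=\mu_1(Z)=0$. Suppose that, for all $\ve\in(0,1)$, every optimal coupling of the two measures $(1-\ve)\nu+\ve\mu_i$ leaves the mass in $Z$ at rest. We claim that $(\mu_0,\mu_1)\in\cK$.

The two mixtures are at distance $\sqrt\ve\,W$. For small $\ve$, the geodesic in \eqref{eq:CDe} between them has the form $(1-\ve)\nu+\ve\mu^\ve_t$, where $(\mu^\ve_t)$ is a minimal geodesic from $\mu_0$ to $\mu_1$. Apply (E2), with equality at $t=0,1$, and cancel a common factor. This gives
\[ \e^{p\ve\Ent(\mu^\ve_t)}\le\sigma^{(1-t)}_{K/N}(\sqrt\ve\,W)\e^{p\ve\Ent(\mu_0)}+\sigma^{(t)}_{K/N}(\sqrt\ve\,W)\e^{p\ve\Ent(\mu_1)}. \]
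Since $\sigma^{(t)}_\kappa(\theta)=t+\kappa t(1-t^2)\theta^2/6+O(\theta^4)$, the right side is
\[ 1+p\ve\Big\{(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac K2t(1-t)W^2\Big\}+O(\ve^2). \]
The claim follows from (E3).

\medskip\noindent\emph{Step 2: Pairs with $(K/N)W^2<\pi^2$ belong to $\cK$.}
Let $\eta$ be an optimal plan inducing the geodesic in \eqref{eq:CDe}. Then $\mu_t\in\cD$ and $\limsup_{t\to i}\Ent(\mu_t)\le\Ent(\mu_i)$ for $i=0,1$. By the closedness of $\cK$, it suffices to show that $(\mu_\delta,\mu_{1-\delta})\in\cK$ for each $\delta\in(0,1/2)$. For this we use only that the marginals of $\eta$ lie in $\cD$.

Restrict $\eta$ to compact subsets of $\{\ell=0\}\cup\{\ell\ge1/k\}$ whose measures tend to $1$. The marginals converge in $W_2$, and by (E1) and (E2) the upper limits of their entropies do not exceed the original ones. So we may assume that $\eta$ has compact support $G$, and that $\ell$ is bounded away from $0$ on the non-constant geodesics in $G$. Let $\varphi$, $g$ and $A_t$ be as at the beginning of Subsection~\ref{ssc:HL}, and put $T:=1-2\delta$.

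Give $\gamma\in G$ the \emph{label} $(A_\delta(\gamma),A_{1-\delta}(\gamma))$, and tile $\R^2$ by half-open squares of side $h$. Let $G^0$ consist of the constant geodesics, whose labels lie on the diagonal. Partition the remaining geodesics into sets $G^1,\dots,G^J$ according to the square containing the label. For small $h$ these squares miss the diagonal. Discard null pieces, and let $\mu^j_t$ be the marginals of $\eta_{G^j}$. They lie in $\cD$ by (E1) and (E2).

\begin{claim}
For small $h$, we have $(\mu^j_\delta,\mu^j_{1-\delta})\in\cK$ for all $j$.
\end{claim}

This is trivial for $j=0$. For $j\ge1$, there are constants $a_j$ and $\ell_j$, with $\ell_j$ bounded and bounded away from $0$, such that on $G^j$
\[ \ell=\ell_j+o(1),\qquad A_t=a_j+\frac{t\ell_j^2}2+o(1). \]
The errors are uniform in $j$ and $t\in[0,1]$ as $h\downarrow0$. Let $Z,Y_0,Y_1$ be the closures of $e_0(G^j)$, $e_\delta(G^j)$, $e_{1-\delta}(G^j)$. By \eqref{eq:HL},
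\[ d(Z,Y_0)\ge\delta\ell_j-o(1),\qquad d(Z,Y_1)\ge(1-\delta)\ell_j-o(1). \]
Put $F_0:=T\varphi(\cdot,\delta)$ on $Y_0$, $F_1:=T\varphi(\cdot,1-\delta)$ on $Y_1$, and $F_0=F_1:=T(a_j+\delta\ell_j^2/2)$ on $Z$. We check that $F_1(y)-F_0(x)\le d(x,y)^2/2$.
\begin{itemize}
\item On $Y_0\times Y_1$ this is \eqref{eq:HL}, with equality along $G^j$.
\item On $Z\times Z$ it is clear, with equality exactly on the diagonal.
\item On $Y_0\times Z$ the left side is $o(1)$, and on $Z\times Y_1$ it is $T^2\ell_j^2/2+o(1)$. As $T<1-\delta$, the inequality is strict in both cases for small $h$.
\end{itemize}
Thus $(F_0,F_1)$ is an optimal dual pair for the mixtures of Step~1 with $\nu=\mu^j_0$. Every optimal coupling of them is concentrated where equality holds, so it leaves $Z$ at rest. Step~1 proves the claim.\hfill$\diamondsuit$

\medskip
Lift the geodesic given by the claim to a plan on geodesics $\xi:[\delta,1-\delta]\to X$. By optimality, almost every $\xi$ gives equality in \eqref{eq:HL} between its endpoints. Its label $(\varphi(\xi_\delta,\delta),\varphi(\xi_{1-\delta},1-\delta))$ lies in the $j$-th square, or on the diagonal if $j=0$, since the law of each coordinate is unchanged. Let $v$ be the speed of $\xi$. Just as for \eqref{eq:g}, we have
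\[ \varphi(\xi_t,t)=\varphi(\xi_\delta,\delta)+\frac{(t-\delta)v^2}2,\qquad g(\xi_t,t)=-\frac{v^2}2\qquad(\delta<t<1-\delta). \]
So the label is a Borel function of $(\xi_t,t)$, and at each interior time the measures for different $j$ are mutually singular.

The average of these geodesics with weights $\eta(G^j)$ is a minimal geodesic from $\mu_\delta$ to $\mu_{1-\delta}$, and the squared lengths average correspondingly. By (E2), with equality at interior times, it satisfies \eqref{eq:K}. This completes Step~2, and the proof when $K\ge0$.

\medskip\noindent\emph{Step 3: Distant pairs when $K<0$.}
Let $\nu,\nu'$ be normalized restrictions of $\fm$ to two disjoint balls. For small $\ve$, the measures $\nu$ and $(1-\ve)\nu+\ve\nu'$ are joined by a geodesic. Hence so are the two balls, and $X$ is a length space. Therefore $\cP^2(X)$ is a length space, in which $\cD$ is dense.

By Step~2 it suffices to prove the following: if $\cK$ contains all pairs in $\cD$ at distance less than $R$, then it contains each pair $(\nu_0,\nu_3)$ in $\cD$ at distance $W<4R/3$. For small $\ve>0$, (E1) gives a minimizer $(\nu^\ve_1,\nu^\ve_2)$ of
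\[ 3\sum_{i=1}^3W_2(\nu_{i-1},\nu_i)^2+\ve\{\Ent(\nu_1)+\Ent(\nu_2)\}. \]
The infimum of the first term over $\cD\times\cD$ is $W^2$. By the lower bound in (E1), its value at the minimizers tends to $W^2$ as $\ve\downarrow0$. Hence consecutive distances tend to $W/3$, while $W_2(\nu_0,\nu^\ve_2)$ and $W_2(\nu^\ve_1,\nu_3)$ tend to $2W/3<R$.

Replacing $\nu^\ve_1$ by the midpoint of a geodesic from $\nu_0$ to $\nu^\ve_2$ satisfying \eqref{eq:K} does not increase the first term. The same holds for $\nu^\ve_2$. Minimality thus gives, with $\nu^\ve_0=\nu_0$ and $\nu^\ve_3=\nu_3$,
\[ \Ent(\nu^\ve_i)\le\frac{\Ent(\nu^\ve_{i-1})+\Ent(\nu^\ve_{i+1})}2-\frac K{18}W^2+o(1)\qquad(i=1,2). \]
Solving these two inequalities yields
\[ \Ent(\nu^\ve_i)\le\Big(1-\frac i3\Big)\Ent(\nu_0)+\frac i3\Ent(\nu_3)-\frac K9W^2+o(1). \]
By (E1) we obtain weak limits $\nu_1,\nu_2$ with $W_2(\nu_{i-1},\nu_i)=W/3$, which satisfy \eqref{eq:K} at the times $1/3$ and $2/3$. Join consecutive measures by geodesics satisfying \eqref{eq:K}. Their concatenation satisfies \eqref{eq:K} at all times, because the right side of \eqref{eq:K} is a quadratic polynomial in $t$ with second derivative $KW^2$. Hence $(\nu_0,\nu_3)\in\cK$.
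\end{proof}

On a complete weighted Riemannian manifold, $\CD(K,\infty)$ is equivalent to $\Ric_\infty:=\Ric+\Hess\psi\ge K$ (\cite[Theorem~4.9]{StI}). This gives the characterization asked for in \cite{Oh1}.

\begin{corollary}\label{cr:Riem}
Let $(M,g)$ be a complete connected Riemannian manifold, and let $\fm=\e^{-\psi}\mathrm{vol}_g$, with $\psi$ smooth, satisfy \eqref{eq:int}. For every $N<0$, the condition $\CD^e(K,N)$ holds if and only if $\Ric_\infty\ge K$.
\end{corollary}

\begin{example}
On $\R^n$ with $n\ge2$, let $f(x):=\sqrt{1+|x|^2}$ and $\psi:=(n-N)\log f$. Then $\Ric_N=(n-N)f^{-1}\Hess f\ge0$, so $\CD(0,N)$ holds by \cite[Theorem~4.10]{Oh1}. Since $\psi$ is not convex, $\CD^e(0,N')$ fails for every $N'<0$. Thus $\CD^e(K,N)$ cannot be added to the list in Theorem~\ref{th:main}, in contrast with the case $N>1$.
\end{example}

{\small
\begin{thebibliography}{DMR}

\bibitem[BS]{BS}
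K.~Bacher and K.-T.~Sturm, Localization and tensorization properties of the curvature-dimension condition for metric measure spaces, J.\ Funct.\ Anal.\ {\bf 259} (2010), 28--56.

\bibitem[BGP]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman, A.~D.~Alexandrov spaces with curvature bounded below, Russian Math.\ Surveys {\bf 47} (1992), 1--58.

\bibitem[Ca]{Ca}
F.~Cavalletti, Decomposition of geodesics in the Wasserstein space and the globalization problem, Geom.\ Funct.\ Anal.\ {\bf 24} (2014), 493--551.

\bibitem[CMi]{CMi}
F.~Cavalletti and E.~Milman, The globalization theorem for the curvature-dimension condition, Invent.\ Math.\ {\bf 226} (2021), 1--137.

\bibitem[CMo]{CMo}
F.~Cavalletti and A.~Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds, Invent.\ Math.\ {\bf 208} (2017), 803--849.

\bibitem[DMR]{DMR}
L.~Dello Schiavo, M.~Magnabosco and C.~Rigoni, Gradient flows of $(K,N)$-convex functions with negative $N$. Available at {\sf arXiv:2412.04574}

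\bibitem[Ek]{Ek}
I.~Ekeland, On the variational principle, J.\ Math.\ Anal.\ Appl.\ {\bf 47} (1974), 324--353.

\bibitem[EKS]{EKS}
M.~Erbar, K.~Kuwada and K.-T.~Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, Invent.\ Math.\ {\bf 201} (2015), 993--1071.

\bibitem[Fr]{Fr}
D.~H.~Fremlin, Measure theory, Vol.~2, Torres Fremlin, Colchester, 2001.

\bibitem[Li]{Li}
Z.~Li, The globalization theorem for $\CD(K,N)$ on locally finite spaces. Available at {\sf arXiv:2212.07962}

\bibitem[Lis]{Lis}
S.~Lisini, Characterization of absolutely continuous curves in Wasserstein spaces, Calc.\ Var.\ Partial Differential Equations {\bf 28} (2007), 85--120.

\bibitem[LV]{LV}
J.~Lott and C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, Ann.\ of Math.\ (2) {\bf 169} (2009), 903--991.

\bibitem[MR]{MR}
M.~Magnabosco and C.~Rigoni, Optimal maps and local-to-global property in negative dimensional spaces with Ricci curvature bounded from below. Available at {\sf arXiv:2105.12017}

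\bibitem[MRS]{MRS}
M.~Magnabosco, C.~Rigoni and G.~Sosa, Convergence of metric measure spaces satisfying the CD condition for negative values of the dimension parameter, Nonlinear Anal.\ {\bf 237} (2023). Available at {\sf arXiv:2104.03588}

\bibitem[Mi]{Mi}
E.~Milman, Beyond traditional curvature-dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension, Trans.\ Amer.\ Math.\ Soc.\ {\bf 369} (2017), 3605--3637.

\bibitem[Oh1]{Oh1}
S.~Ohta, $(K,N)$-convexity and the curvature-dimension condition for negative $N$, J.\ Geom.\ Anal.\ {\bf 26} (2016), 2067--2096.

\bibitem[Oh2]{Oh2}
S.~Ohta, Needle decompositions and isoperimetric inequalities in Finsler geometry, J.\ Math.\ Soc.\ Japan {\bf 70} (2018), 651--693.

\bibitem[Ra]{Ra}
T.~Rajala, Failure of the local-to-global property for $\CD(K,N)$ spaces. Available at {\sf arXiv:1305.6436}

\bibitem[RS]{RS}
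T.~Rajala and K.-T.~Sturm, Non-branching geodesics and optimal maps in strong $\CD(K,\infty)$-spaces, Calc.\ Var.\ Partial Differential Equations {\bf 50} (2014), 831--846.

\bibitem[St1]{StI}
K.-T.~Sturm, On the geometry of metric measure spaces.~I, Acta Math.\ {\bf 196} (2006), 65--131.

\bibitem[St2]{StII}
K.-T.~Sturm, On the geometry of metric measure spaces.~II, Acta Math.\ {\bf 196} (2006), 133--177.

\bibitem[Vi]{Vi}
C.~Villani, Optimal transport, old and new, Springer-Verlag, Berlin, 2009.

\end{thebibliography}
}
\end{document}
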